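\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\fpmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Zg}{Zg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\hoc}{\underrightarrow{\operatorname{hocolim}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bH}{\mathbf{H}}
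\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Restrictable t-structures and the Ziegler spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a ring $A$, let $D^b(A)$ be the category of pseudo-coherent complexes with bounded cohomology, so that $D^b(A)=D^b(\fpmod(A))$ if $A$ is right coherent. We prove that the t-structure of a cosilting complex restricts to $D^b(A)$ precisely when the complex is an elementary cogenerator. We deduce that intermediate t-structures in $D^b(A)$, and in particular all bounded t-structures over a finite dimensional algebra, are classified by the bounded, rigid and cogenerating closed subsets of the Ziegler spectrum of $D(\Mod(A))$. This sharpens a bijection of Marks and Zvonareva and solves two problems left open in their work. We also extend their bijection to all bounded above t-structures, determine which t-structures can be lifted by homotopy colimits, and show that the bijection does not extend to arbitrary t-structures.
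\end{abstract}
\maketitle

\section{Introduction}
Questions about finitely presented modules often have answers that involve large modules. The classification of t-structures \cite{BBD} is a good example. Over a finite dimensional algebra, compact silting complexes account exactly for the bounded t-structures whose heart is a length category \cite{KY}. The remaining ones call for infinite dimensional objects. This is already visible for the t-structures attached to torsion pairs, which Angeleri H\"ugel, Laking and Sentieri parametrise by sets of indecomposable pure-injective two-term complexes \cite{ALS}.

A general link between small and large t-structures was found by Marks and Zvonareva. Let $A$ be a right coherent ring and write $D(A)=D(\Mod(A))$ and $D^b(A)=D^b(\fpmod(A))$. By \cite[Corollary 4.2]{MZ}, closing under directed homotopy colimits identifies the intermediate t-structures in $D^b(A)$ with the intermediate t-structures in $D(A)$ that have three properties: they are compactly generated, their heart $\bH$ is locally coherent, and the finitely presented objects of $\bH$ are those in $\bH\cap D^b(A)$. Each of these t-structures comes from a cosilting complex. The problem of recognising the relevant cosilting complexes is left open in \cite[Section 6]{MZ}.

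In this paper, we solve this problem and obtain a classification that no longer refers to $D^b(A)$. Coherence plays no role, once $D^b(A)$ is understood as the category of pseudo-coherent complexes with bounded cohomology.

\begin{theoremA}[see Theorems \ref{thm fg}, \ref{thm elementary} and \ref{thm Ziegler}]
For every ring $A$, there are bijections between
\begin{enumerate}
\item intermediate t-structures in $D^b(A)$;
\item intermediate, homotopically smashing t-structures in $D(A)$ whose cohomological functor takes compact objects to finitely generated objects of the heart;
\item equivalence classes of cosilting complexes in $D(A)$ that are elementary cogenerators;
\item bounded, rigid and cogenerating closed subsets of the Ziegler spectrum of $D(A)$.
\end{enumerate}
\end{theoremA}

Thus the three properties in \cite{MZ} all follow from the finiteness condition in (2). For a finite dimensional algebra, Theorem A classifies all bounded t-structures in $D^b(A)$.

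The closest earlier result is due to Laking \cite{L}. She proved that the heart is locally coherent if the cosilting object is an elementary cogenerator, and that the converse holds in the cotilting case. The converse fails in general, by an example of Hrbek recorded in the corrected version of \cite{L}. Theorem A shows that, for cosilting complexes, the property detected by elementary cogenerators is restrictability. Restrictability has also been studied for t-structures coming from torsion pairs \cite{Sa,PSV} and over commutative noetherian rings \cite{AJSa,HM}. For t-structures induced by compact silting objects, Hu and Liu \cite{HL} characterise it without any coherence assumption.

We then ask how far the bijection of \cite{MZ} reaches beyond intermediate t-structures. Over a commutative noetherian ring, every t-structure in $D^b(A)$ has a compactly generated lift \cite[Theorem 3.10]{AJSa}, and its heart behaves as in the intermediate case \cite{Sa}. For lifting results on schemes, see \cite{HLLP} and \cite[Appendix A]{LLL}. Over arbitrary rings, a refinement of the method of \cite{MZ} gives the following statement, which covers all bounded t-structures.

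\begin{theoremB}[see Corollary \ref{bijection}]
For every ring $A$, there is a bijection, given by lifting and restricting, between
\begin{enumerate}
\item bounded above t-structures in $D^b(A)$;
\item homotopically smashing t-structures $(\bX,\bY)$ in $D(A)$ with $\bigcap_n\bY[n]=0$ such that every finitely presented object of the heart lies in $D^b(A)$.
\end{enumerate}
Every t-structure in $(2)$ is compactly generated, and its heart $\bH$ is locally coherent with $\bH\cap D^b(A)$ as its class of finitely presented objects.
\end{theoremB}

The remaining boundedness hypothesis cannot be removed. In Section \ref{lifting}, we characterise the t-structures in $D^b(A)$ that have a homotopically smashing lift, and those that have a compactly generated lift. In Section \ref{examples}, we exhibit a bounded below t-structure over a four dimensional algebra with no homotopically smashing lift. We also construct, over a coherent ring, a homotopically smashing lift that is not compactly generated.

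Section \ref{cosilting} contains the results on purity, together with two applications. The $\Sigma$-pure-injective cosilting complexes correspond to the intermediate t-structures in $D^b(A)$ with noetherian heart (Corollary \ref{cor noetherian}). Finally, we determine the silting t-structures produced by the dual lifting procedure of \cite[Theorem 6.2]{MZ}, which is the second problem left open there (Corollary \ref{cor silting}).

\section{Preliminaries}
\subsection{Notation.}
We fix an associative unital ring $A$ and work with right modules. Subcategories are full and closed under isomorphisms, and $\Hom$ without a subscript refers to the derived category. The compact objects of $D(A)$ are, up to isomorphism, the bounded complexes of finitely generated projective modules. An object is {\bf pseudo-coherent} if it is isomorphic to a right bounded complex of finitely generated projective modules, and we always represent it by such a complex. The pseudo-coherent objects with bounded cohomology form a skeletally small thick subcategory $D^b(A)$ of $D(A)$, which contains the compact objects. It is equivalent to $D^b(\fpmod(A))$ when $A$ is right coherent.

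We write $D(A)^{\leq m}$, $D(A)^{\geq m}$ and $D(A)^{>m}$ for the complexes with cohomology in the indicated degrees. The brutal truncations of a complex $Z$ form a triangle
\begin{equation}\label{brutal}
(\sigma^{<m}Z)[-1]\longrightarrow\sigma^{\geq m}Z\longrightarrow Z\longrightarrow\sigma^{<m}Z
\end{equation}
whose outer terms lie in $D(A)^{\leq m}$. Hence
\begin{equation}\label{approx}
\Hom(Z,V)\cong\Hom(\sigma^{\geq m}Z,V)\quad\text{for all }V\in D(A)^{>m}.
\end{equation}

For a class $\mathcal{C}\subseteq D(A)$, the right and left Hom-orthogonal classes in $D(A)$ are $\mathcal{C}^\perp$ and ${}^\perp\mathcal{C}$. For an object $C$, the class ${}^{\perp_{>0}}C$ consists of all $Z$ with $\Hom(Z,C[i])=0$ for $i>0$, and $C^{\perp_{>0}}$ of all $Z$ with $\Hom(C,Z[i])=0$ for $i>0$. The subscript $\leq0$ is used in the same way. By $\Prod(C)$ we mean the class of direct summands of products of copies of $C$.

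An object $M$ of a Grothendieck category is {\bf finitely generated} if it is not a directed union of proper subobjects, and {\bf finitely presented} if the covariant functor it represents preserves direct limits. Suppose that the category has a generating set of finitely generated objects. Then a finitely generated object $M$ is finitely presented if and only if every epimorphism from a finitely generated object onto $M$ has a finitely generated kernel \cite[Section V.3]{St}. The category is {\bf locally coherent} if its finitely presented objects generate it and are closed under kernels.

\subsection{t-structures.}
A {\bf t-structure} in a triangulated category is a pair $\bt=(\bX,\bY)$ of subcategories, the {\bf aisle} and the {\bf coaisle}, such that $\bX[1]\subseteq\bX$, there are no non-zero morphisms from $\bX$ to $\bY$, both classes are closed under summands, and every object $Z$ fits into a triangle $X\to Z\to Y\to X[1]$ with $X\in\bX$ and $Y\in\bY$. We denote the truncation functors of $(\bX[-n],\bY[-n])$ by $\tau_\bt^{\leq n}$ and $\tau_\bt^{>n}=\tau_\bt^{\geq n+1}$. The {\bf heart} is $\bH=\bX\cap\bY[1]$, and $H^n_\bt$ denotes the cohomology functors with values in $\bH$. The symbol $H^n$ is reserved for the usual cohomology of complexes.

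If $\mathcal{S}\subseteq D(A)$ is skeletally small and $\mathcal{S}[1]\subseteq\mathcal{S}$, then $({}^\perp(\mathcal{S}^\perp),\mathcal{S}^\perp)$ is a t-structure, whose aisle is the closure of $\mathcal{S}$ under coproducts and extensions \cite{AJS}. We say that it is {\bf generated} by $\mathcal{S}$. It is {\bf compactly generated} if $\mathcal{S}$ can be chosen to consist of compact objects.

A t-structure in $\mathcal{T}=D(A)$ or $\mathcal{T}=D^b(A)$ is {\bf intermediate} if its aisle lies between $\mathcal{T}\cap D(A)^{\leq m}$ and $D(A)^{\leq n}$ for some integers $m$ and $n$. A t-structure $(\cX,\cY)$ in $D^b(A)$ is {\bf bounded above} if $\bigcup_n\cX[n]=D^b(A)$, {\bf bounded below} if $\bigcup_n\cY[n]=D^b(A)$, and {\bf bounded} if both hold. Intermediate t-structures in $D^b(A)$ are bounded, and the converse is true over finite dimensional algebras.

A {\bf lift} of a t-structure $(\cX,\cY)$ in $D^b(A)$ is a t-structure $\bt=(\bX,\bY)$ in $D(A)$ with $\cX\subseteq\bX$ and $\cY\subseteq\bY$. In this case $\cX=\bX\cap D^b(A)$ and $\cY=\bY\cap D^b(A)$, and we say that $\bt$ {\bf restricts to $D^b(A)$}. A t-structure in $D(A)$ restricts exactly when one, and hence each, of its truncation functors preserves $D^b(A)$.

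\subsection{Homotopy colimits.}
A {\bf directed diagram} $(Z_i\mid i\in I)$ will mean a direct system of complexes and chain maps, regarded as an object of $D(\Mod(A)^I)$. Its direct limit represents the {\bf directed homotopy colimit} $\hoc_{i}Z_i$. For $\mathcal{C}\subseteq D(A)$, we let $\hoc(\mathcal{C})$ be the class of homotopy colimits of directed diagrams with terms in $\mathcal{C}$. A t-structure in $D(A)$ is {\bf homotopically smashing} if its coaisle is closed under directed homotopy colimits. We use the following facts.

\begin{enumerate}
\item[(H1)] Every object of $D(A)$ is a directed homotopy colimit of compact objects. Indeed, a semi-free resolution is the directed union of the subcomplexes spanned by finite subsets of a semi-free basis.
\item[(H2)] For compact $P$, the functor $\Hom(P,-)$ turns directed homotopy colimits into direct limits. In particular, compactly generated t-structures are homotopically smashing. Moreover, all aisles are closed under homotopy colimits \cite[Proposition 4.2]{SSV}.
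\item[(H3)] The truncation triangles of the terms of a directed diagram assemble to a triangle of directed diagrams \cite[Theorem A]{SSV}. Consequently, the truncation functors of a homotopically smashing t-structure commute with directed homotopy colimits.
\item[(H4)] Let $\bt$ be homotopically smashing. Then direct limits in $\bH$ are exact, and every direct system in $\bH$ comes from a directed diagram whose homotopy colimit is its direct limit \cite[Theorems A and B, Corollary 5.8]{SSV}. Hence $H^0_\bt$ turns directed homotopy colimits into direct limits. By (H1), every object of $\bH$ is a direct limit of objects $H^0_\bt(P)$ with $P$ compact, so $\bH$ is a Grothendieck category.
\end{enumerate}

Let $\mathcal{C}\subseteq D(A)$ be closed under directed homotopy colimits. We call an object $Z$ of $D(A)$ {\bf $\mathcal{C}$-compact} if the natural map
$$\varinjlim{}_{i}\Hom(Z,V_i)\longrightarrow\Hom(Z,\hoc_iV_i)$$
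is bijective for every directed diagram with terms in $\mathcal{C}$. This property passes to direct summands. The next lemma is well known, and we recall the argument.

\begin{lemma}\label{pseudo}
An object of $D(A)$ is pseudo-coherent if and only if it is $D(A)^{\geq r}$-compact for every $r\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{approx}. Conversely, the objects that are $D(A)^{\geq r}$-compact for all $r$ form a triangulated subcategory containing the compact objects. Let $Z=\hoc_iP_i$ belong to it, with $P_i$ compact, and let $\tau^{\geq0}$ be the standard truncation. The map $Z\to\tau^{\geq0}Z$ factors through some $\tau^{\geq0}P_i$, so $Z\in D(A)^{\leq s}$ for some $s$. For any such $s$, the functor $M\mapsto\Hom_A(H^s(Z),M)\cong\Hom(Z,M[-s])$ preserves direct limits of modules. Thus $H^s(Z)$ is finitely presented.

We now build a free resolution of $Z$ from the right, starting with the zero complex. Let $F\to Z$ be a chain map with cone in $D(A)^{\leq j}$, where $F$ is a bounded complex of finitely generated free modules in degrees $>j$. The previous paragraph applies to the cone, so its $j$-th cohomology is finitely generated. We can therefore kill it by adding finitely many free generators to $F$ in degree $j$. The union of the resulting complexes is the required resolution.
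\end{proof}

\section{Lifting arbitrary t-structures}\label{lifting}

Any t-structure $(\cX,\cY)$ in $D^b(A)$ has a lift, namely the one generated by $\cX$. Whether it has a homotopically smashing lift can be decided inside $D^b(A)$. Part (1) below follows the proof of \cite[Theorem 3.2]{MZ}.

\begin{theorem}\label{thm lifting}
Let $(\cX,\cY)$ be a t-structure in $D^b(A)$ with heart $\cH$.
\begin{enumerate}
\item If $(\bX,\bY)$ is a homotopically smashing lift with heart $\bH$, then
$$\bX=\hoc(\cX),\qquad\bY=\hoc(\cY)=\cX^\perp,\qquad\bH=\hoc(\cH).$$
In particular, there is at most one such lift.
\item A homotopically smashing lift exists if and only if every morphism $P\to X$ with $P$ compact and $X\in\cX$ has a factorisation $P\to X'\to P'\to X$ with $X'\in\cX$ and $P'$ compact.
\item A compactly generated lift exists if and only if every such morphism factors through a compact object that lies in $\cX$.
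\end{enumerate}
\end{theorem}

\begin{proof}
$(1)$: The classes $\bX$, $\bY$ and $\bH$ are closed under directed homotopy colimits. On the other hand, write an object $Z$ as $\hoc_iP_i$ with $P_i$ compact. By (H3), the objects $\tau_\bt^{\leq0}Z$, $\tau_\bt^{>0}Z$ and $H^0_\bt(Z)$ are the homotopy colimits of the corresponding truncations of the $P_i$, which lie in $\cX$, $\cY$ and $\cH$. This gives the three descriptions by homotopy colimits. The aisle generated by $\cX$ is contained in $\bX$ and contains $\hoc(\cX)$ by (H2). So it equals $\bX$, and $\bY=\cX^\perp$.

$(2)$: Let $\bt$ be a homotopically smashing lift and write $X\in\cX$ as $\hoc_iP_i$ with $P_i$ compact. The map $\hoc_i\tau_\bt^{\leq0}P_i\to X$ is invertible. Hence a morphism $P\to X$ with $P$ compact factors as $P\to\tau_\bt^{\leq0}P_i\to P_i\to X$ for some $i$.

Conversely, assume the factorisation property. Let $\Phi$ be the class of morphisms between compact objects that factor through an object of $\cX$. We claim that
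\begin{equation}\label{ann}
\cX^\perp=\{Y\in D(A)\mid\Hom(g,Y)=0\text{ for all }g\in\Phi\}.
\end{equation}
The right hand side is closed under directed homotopy colimits, so the claim implies that the lift generated by $\cX$ is homotopically smashing.

One inclusion in \eqref{ann} is clear. Let $Y$ belong to the right hand side, let $X\in\cX$, and put $P_n=\sigma^{\geq-n}X$, so that $X=\hoc_nP_n$. By assumption, $P_n\to X$ factors through some $g\colon P_n\to P'$ in $\Phi$. As $P_n$ and $P'$ are compact, the inclusion $P_n\to P_l$ factors through $g$ for large $l$. Thus this inclusion lies in $\Phi$, and so does its shift by $[1]$. It follows that the inverse systems $\Hom(P_n,Y)$ and $\Hom(P_n[1],Y)$ are pro-zero. The Milnor sequence
$$0\longrightarrow\varprojlim{}^1\Hom(P_n[1],Y)\longrightarrow\Hom(X,Y)\longrightarrow\varprojlim\Hom(P_n,Y)\longrightarrow0$$
now gives $\Hom(X,Y)=0$.

$(3)$: Let $\mathcal{S}$ be the class of compact objects in $\cX$. If the stated condition holds, then so does the one in (2), and every morphism in $\Phi$ factors through $\mathcal{S}$. Hence $\cX^\perp=\mathcal{S}^\perp$ by \eqref{ann}. Conversely, the aisle of a compactly generated lift is the closure of $\mathcal{S}$ under coproducts and extensions. By \cite[Lemma 1.8]{N}, a morphism from a compact object into this closure factors through an object built from $\mathcal{S}$ by finite coproducts and extensions. Such an object lies in $\mathcal{S}$.
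\end{proof}

The truncation argument of \cite[Lemma 3.1]{MZ} verifies condition (3) for all bounded above t-structures.

\begin{corollary}\label{cor above}
A bounded above t-structure $(\cX,\cY)$ in $D^b(A)$ with heart $\cH$ has a compactly generated lift $(\bX,\bY)$, and $\bY\subseteq D(A)^{>m}$ for some $m$. The heart $\bH$ of the lift is locally coherent, and its finitely presented objects are those in $\cH$. The lift is intermediate if and only if $(\cX,\cY)$ is.
\end{corollary}

\begin{proof}
Choose $m$ with $A[-m]\in\cX$. Then $\cY\subseteq\cX^\perp\subseteq D(A)^{>m}$, so $\cX$ contains $D^b(A)\cap D(A)^{\leq m}$. By \eqref{brutal}, for $X\in\cX$ and $r\leq m$ the compact object $\sigma^{\geq r}X$ lies in $\cX$. Any morphism from a compact object to $X$ factors through one of these truncations. Hence Theorem \ref{thm lifting} provides a compactly generated lift, with coaisle $\cX^\perp$.

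Since $\bH\subseteq D(A)^{\geq m}$, the objects of $\cH$ are finitely presented in $\bH$ by Lemma \ref{pseudo} and (H4). Every object of $\bH$ is a direct limit of objects of $\cH$. So a finitely presented one is a summand of an object of $\cH$, and thus lies in $\cH$. As $\cH$ is closed under kernels in $\bH$, the heart is locally coherent. The last statement follows from $\bX=\hoc(\cX)$.
\end{proof}

\section{Restricting t-structures via their hearts}\label{restricting}

In this section, $\bt=(\bX,\bY)$ is a homotopically smashing t-structure in $D(A)$ with heart $\bH$. We first observe that one half of the intermediate condition amounts to a nondegeneracy property.

\begin{lemma}\label{nondeg}
We have $\bigcap_n\bY[n]=0$ if and only if $\bY\subseteq D(A)^{>m}$ for some $m$.
\end{lemma}

\begin{proof}
Sufficiency is obvious. If $\tau_\bt^{>n}A=0$ for some $n$, then $A[n]\in\bX$ and $\bY\subseteq D(A)^{>-n}$. Otherwise, all the maps $A\to\tau_\bt^{>n}A$ are non-zero. Represent the sequence $\tau_\bt^{>0}A\to\tau_\bt^{>1}A\to\cdots$ by chain maps and let $W$ be its homotopy colimit. Then $W$ lies in every shift of $\bY$, and $\Hom(A,W)\neq0$ by (H2).
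\end{proof}

\begin{theorem}\label{thm rest}
Assume that $\bigcap_n\bY[n]=0$. Then $\bt$ restricts to $D^b(A)$ if and only if every finitely presented object of $\bH$ lies in $D^b(A)$.
\end{theorem}

\begin{proof}
By Lemma \ref{nondeg}, there is $m$ with $D(A)^{\leq m}\subseteq\bX$ and $\bH\subseteq D(A)^{\geq m}$. If $\bt$ restricts, its restriction is therefore bounded above. By Theorem \ref{thm lifting}(1), $\bt$ is the lift described in Corollary \ref{cor above}, and the condition follows.

For the converse, let $Z\in D^b(A)$. We show by descending induction on $n$ that $\tau_\bt^{\leq n}Z\in D^b(A)$. For large $n$, this object is $Z$. Suppose that the assertion holds for $n$. For $V\in\bH$, we have
$$\Hom_\bH(H^n_\bt(Z),V)\cong\Hom((\tau_\bt^{\leq n}Z)[n],V).$$
By Lemma \ref{pseudo} and (H4), the object $H^n_\bt(Z)$ is finitely presented, so it lies in $D^b(A)$. Since $H^n_\bt(Z)[-n]$ is the cone of $\tau_\bt^{\leq n-1}Z\to\tau_\bt^{\leq n}Z$, the assertion holds for $n-1$.
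\end{proof}

\begin{corollary}\label{bijection}
The assignment $(\cX,\cY)\mapsto(\hoc(\cX),\hoc(\cY))$ is a bijection, with inverse given by restriction, between
\begin{enumerate}
\item bounded above t-structures in $D^b(A)$;
\item homotopically smashing t-structures $(\bX,\bY)$ in $D(A)$ with $\bigcap_n\bY[n]=0$ such that every finitely presented object of the heart lies in $D^b(A)$.
\end{enumerate}
It preserves and reflects the property of being intermediate. The t-structures in $(2)$ have all the properties listed in Corollary \ref{cor above}.
\end{corollary}

\begin{proof}
The map is well defined and injective by Theorem \ref{thm lifting}(1) and Corollary \ref{cor above}. A t-structure in (2) restricts to a bounded above one by Theorem \ref{thm rest} and Lemma \ref{nondeg}, and it is the only homotopically smashing lift of its restriction.
\end{proof}

\begin{remark}
Even over coherent rings, bounded t-structures need not be intermediate. For the polynomial ring $A=k[x_1,x_2,\dots]$ over a field, $\mathbf{R}\Hom_A(-,A)$ is a duality on $D^b(A)$. It turns the standard t-structure into a bounded one whose aisle contains $A/(x_1,\dots,x_n)[-n]$ for all $n$. Note also that the hypothesis of Theorem \ref{thm rest} is needed: the t-structure in $D(\mathbb{Z})$ with coaisle $D(\mathbb{Q})$ has zero heart and does not restrict.
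\end{remark}

Our next goal is a criterion that does not mention $D^b(A)$.

\begin{lemma}\label{fg}
The following are equivalent.
\begin{enumerate}
\item $H^0_\bt(P)$ is finitely generated for every compact object $P$;
\item $H^0_\bt(P)$ is finitely presented for every compact object $P$;
\item $\bH$ is locally coherent and $H^n_\bt(A)$ is finitely presented for all $n\in\mathbb{Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is trivial. For $(3)\Rightarrow(2)$, note that in a locally coherent category the finitely presented objects are closed under kernels, cokernels and extensions. So the objects $Z$ with all $H^n_\bt(Z)$ finitely presented form a thick subcategory, which contains $A$.

$(1)\Rightarrow(3)$: Write $H=H^0_\bt$. Let $P$ be compact and let $p\colon N\to H(P)$ be a morphism in $\bH$ with $N$ finitely generated. We show that $\ker p$ is finitely generated. Pulling back the triangle
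$$\tau_\bt^{\leq-1}P\longrightarrow\tau_\bt^{\leq0}P\longrightarrow H(P)\longrightarrow(\tau_\bt^{\leq-1}P)[1]$$
along $p$ gives an object $W$ with $H(W)\cong N$ and a morphism $W\to\tau_\bt^{\leq0}P\to P$ that induces $p$. Write $W=\hoc_iQ_i$ with $Q_i$ compact. As $N$ is finitely generated, $H(Q_i)\to N$ is an epimorphism for some $i$. Complete $Q_i\to P$ to a triangle $R\to Q_i\to P\to R[1]$. Then $H(R)$ maps onto the kernel of $H(Q_i)\to H(P)$, which maps onto $\ker p$. Since $R$ is compact, $\ker p$ is finitely generated.

By (H4), the finitely generated objects $H(P)$ generate $\bH$. Hence every finitely generated subobject of $H(P)$, including $H(P)$ itself, is finitely presented. By (H4) again, every finitely presented object is a summand of some $H(P)$. So the kernel of a morphism between finitely presented objects is finitely generated and embeds into some $H(P)$. It is therefore finitely presented.
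\end{proof}

The key point of the following theorem is that condition (2) allows us to improve relative compactness one degree at a time. Related conditions, for objects that are pseudo-coherent with respect to the given t-structure itself, are studied in \cite{Ro}.

\begin{theorem}\label{thm fg}
An intermediate, homotopically smashing t-structure $\bt$ in $D(A)$ restricts to $D^b(A)$ if and only if it satisfies the equivalent conditions of Lemma \ref{fg}. Restriction is a bijection from these t-structures to the intermediate t-structures in $D^b(A)$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{thm lifting}(1) and Corollary \ref{cor above}, and the same results reduce the second statement to the first. So assume that $H^0_\bt(P)$ is finitely presented for all compact $P$.

{\it Claim: if $V\in\bY[j]$ is $\bY[j]$-compact, then it is $\bY[j+1]$-compact.} After shifting, we may assume $j=0$. Write $V=\hoc_iP_i$ with $P_i$ compact. Then $V\cong\hoc_i\tau_\bt^{>0}P_i$, so the identity of $V$ factors through some $\tau_\bt^{>0}P_i$. It is thus enough to treat $V=\tau_\bt^{>0}P$ with $P$ compact. Consider the triangle
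$$H^0_\bt(P)\longrightarrow\tau_\bt^{\geq0}P\longrightarrow\tau_\bt^{>0}P\longrightarrow H^0_\bt(P)[1].$$
For $U\in\bY[1]$, we have $\Hom(H^0_\bt(P)[1],U)=0$ and $\tau_\bt^{\leq0}U=H^0_\bt(U)$. Using the adjunction properties of truncations, we get an exact sequence
$$0\longrightarrow\Hom(\tau_\bt^{>0}P,U)\longrightarrow\Hom(P,U)\longrightarrow\Hom_\bH(H^0_\bt(P),H^0_\bt(U)),$$
natural in $U\in\bY[1]$. The last two terms turn directed homotopy colimits into direct limits, by (H2), (H4) and our assumption. Hence so does the first, which proves the claim.

Choose $m$ and $n$ with $D(A)^{>n}\subseteq\bY\subseteq D(A)^{>m}$, and let $P$ be compact. By adjunction, $\tau_\bt^{>0}P$ is $\bY$-compact. As $\bY\subseteq\bY[1]\subseteq\cdots$, the claim shows that it is $\bY[j]$-compact for all $j\geq0$. Since $D(A)^{>n-j}\subseteq\bY[j]$, it is pseudo-coherent by Lemma \ref{pseudo}. It also lies in $D(A)^{>m}$, so it belongs to $D^b(A)$.

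Finally, for $Z\in D^b(A)$, the isomorphism \eqref{approx} yields $\tau_\bt^{>0}Z\cong\tau_\bt^{>0}\sigma^{\geq m}Z$. This object lies in $D^b(A)$ because $\sigma^{\geq m}Z$ is compact.
\end{proof}

\section{Case study: unbounded t-structures}\label{examples}

We now show that the boundedness hypotheses above cannot be omitted. Let $k$ be a field. In the first example, the classes $\hoc(\cX)$ and $\hoc(\cY)$ are not even orthogonal.

\begin{proposition}\label{no lift}
There is a four dimensional $k$-algebra $A$ and a bounded below t-structure in $D^b(A)$ that has no lift whose coaisle is closed under coproducts. In particular, it has no homotopically smashing lift.
\end{proposition}

\begin{proof}
Let $A$ be the radical square zero algebra whose modules are representations of the quiver with an arrow $1\to2$ and a loop at $2$. The simple module $S_1$ has a minimal projective resolution $\cdots\to P_2\to P_2\to P_1$. Hence $\Ext^n_A(S_1,S_1^{(I)})=0$ and $\Ext^n_A(S_1,S_2)\cong k$ for all $n\geq1$ and all sets $I$.

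Let $\cX$ consist of the finite direct sums of objects $S_1[j]$ with $j\geq0$, and put $\cY=\cX^\perp\cap D^b(A)$. For $Z\in D^b(A)$, the object
$$X_Z=\bigoplus_{j\geq0}\Hom(S_1[j],Z)\otimes_kS_1[j]$$
lies in $\cX$. The functor $\Hom(S_1[j],-)$ sends the evaluation map $X_Z\to Z$ to a bijection for $j\geq0$, and it vanishes on $X_Z$ for $j=-1$. So the cone of this map lies in $\cY$, and $(\cX,\cY)$ is a t-structure. It is bounded below because $\cX\subseteq D(A)^{\leq0}$.

For $n\geq1$, let $X_n\to S_2[n]\to Y_n\to X_n[1]$ be the truncation triangle, so that $X_n=\bigoplus_{j=0}^{n-1}S_1[j]$. In $D(A)$, we have
$$\bigoplus_{n\geq1}X_n\cong\prod_{j\geq0}S_1^{(\mathbb{N})}[j]\qquad\text{and}\qquad\bigoplus_{n\geq1}S_2[n]\cong\prod_{n\geq1}S_2[n].$$
Applying $\Hom(S_1,-)$ gives $k^{(\mathbb{N})}$ and $k^{\mathbb{N}}$, respectively. There is no linear surjection from the first space to the second. Hence $\Hom(S_1,\bigoplus_nY_n)\neq0$, and $\bigoplus_nY_n$ lies in the coaisle of no lift.
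\end{proof}

Next, we separate conditions (2) and (3) of Theorem \ref{thm lifting}. Smashing subcategories without compact objects go back to Keller \cite{Ke}. The additional feature required here is that the localisation preserves $D^b(A)$.

\begin{proposition}\label{no compact}
There is a right coherent ring $A$ and a t-structure $(\cX,\cY)$ in $D^b(A)$ with $\cX\neq0$ that has a homotopically smashing lift, although $\cX$ contains no non-zero compact object. In particular, it has no compactly generated lift.
\end{proposition}

\begin{proof}
{\it The ring.} Consider the quiver whose vertices are the finite words in the alphabet $\{0,1,2,\dots\}$ and which has, for every word $v$, a chain of arrows
$$v\overset{x_v}{\longrightarrow}v0\longrightarrow v1\longrightarrow v2\longrightarrow\cdots.$$
Each non-empty word $v$ is the target of exactly one arrow. We impose the relation that this arrow followed by $x_v$ is zero. Let $\mathcal{A}$ be the abelian category of representations of at most countable dimension, and let $P_w$ be the indecomposable projective at $w$. The space $P_w(vi)$ equals $k$ if $w\in\{v,v0,\dots,vi\}$ and is zero otherwise. Every object of $\mathcal{A}$ is a quotient of the projective object $\Gamma=\bigoplus_wP_w^{(\mathbb{N})}$ of $\mathcal{A}$. So for $A=\End_{\mathcal{A}}(\Gamma)$, the exact functor $\Hom_\mathcal{A}(\Gamma,-)$ identifies $\mathcal{A}$ with $\fpmod(A)$. Thus $A$ is right coherent, $D^b(A)\simeq D^b(\mathcal{A})$, and the compact objects are the bounded complexes of projectives in $\mathcal{A}$.

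{\it The t-structure.} Let $\mathcal{V}$ be the semisimple category of families $(V_v)$ of vector spaces of at most countable dimension, indexed by words. The formula $F_v(M)=\varinjlim_iM(vi)$ defines an exact functor $F\colon\mathcal{A}\to\mathcal{V}$. Let $E_v$ be the representation with $k$ and identity maps along the displayed chain, and with zero elsewhere. The relations give $\Hom_\mathcal{A}(M,V_v\otimes_kE_v)\cong\Hom_k(F_v(M),V_v)$. Moreover, $F_v(E_v)=k$ and $F_u(E_v)=0$ for $u\neq v$. Every vertex lies in the support of at most two of the $E_v$. Hence
$$R(V)=\bigoplus_vV_v\otimes_kE_v=\prod_vV_v\otimes_kE_v$$
defines an exact right adjoint of $F$ with invertible counit. This adjunction passes to bounded derived categories. There, the kernel $\cX$ of $F$ and the essential image $\cY$ of $R$ form a t-structure. The class $\cX$ contains all finite dimensional representations.

{\it The lift.} Let $X\in\cX$ be given by a right bounded complex of projectives. Since $F(X)$ is acyclic, $F(\sigma^{\geq r}X)$ has cohomology only in degree $r$. As $\mathcal{V}$ is semisimple, $F$ sends the inclusion $\sigma^{\geq r}X\to\sigma^{\geq r-1}X$ to zero in $D^b(\mathcal{V})$. By adjunction, the composite of this inclusion with $\sigma^{\geq r-1}X\to RF(\sigma^{\geq r-1}X)$ vanishes, so the inclusion factors through $\cX$. Every morphism from a compact object to $X$ factors through some $\sigma^{\geq r}X$, so Theorem \ref{thm lifting}(2) applies.

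{\it Compact objects.} Let $P$ be a bounded complex of projectives with $F(P)$ acyclic. For a word $w$, let $T_w$ be the complex obtained from $P(w)$ by factoring out the image of the incoming arrow, with $T_w=P(w)$ for the empty word. For every $v$, the induced maps
$$T_v\longrightarrow P(v0)\longrightarrow P(v1)\longrightarrow\cdots$$
are injective, as one checks on the $P_w$, and their cokernels are $T_{v0},T_{v1},\dots$. Suppose that $H^n(T_v)\neq0$ for some $v$ and $n$, and choose such a pair with $n$ minimal. The complex $F_v(P)/T_v$ has an exhaustive increasing filtration with quotients $T_{vi}$, so its cohomology in degree $n-1$ vanishes. Then $H^n(T_v)$ embeds into $H^n(F_v(P))=0$, a contradiction. Hence all $T_w$ are acyclic. Each $P(w)$ is a finite extension of such complexes, so $P$ is acyclic.
\end{proof}

We do not know whether this phenomenon occurs over a noetherian ring. Our last example shows that Theorem \ref{thm fg}, unlike Theorem \ref{thm rest}, needs more than nondegeneracy.

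\begin{example}\label{regular}
Let $A$ be the von Neumann regular ring of eventually constant sequences in $k$. Its residue fields are the projective modules $k_n=e_nA$ for $n\geq1$, together with $k_\infty=A/I$, where $I=\bigoplus_nk_n$. Let $\bt$ be generated by the compact objects $A[j]$ and $k_n[j-n]$ with $j\geq0$ and $n\geq1$. Its coaisle is
$$\bY=\{Y\in D(A)^{>0}\mid H^j(Y)e_n=0\text{ whenever }j\leq n\}.$$
Every $X\in\bX$ satisfies $X\otimes_Ak_n\in D(A)^{\leq n}$ and $X\otimes_Ak_\infty\in D(A)^{\leq0}$. Hence $\bigcap_n\bX[n]=0=\bigcap_n\bY[n]$.

The objects $k_\infty$ and $k_n[-n]$ lie in the heart. The triangle $I\to A\to k_\infty\to I[1]$ shows that the non-zero cohomologies of $A$ are $H^0_\bt(A)=k_\infty$ and $H^{-n}_\bt(A)=k_n[-n]$. They are finitely presented in $\bH$, since $k_\infty$ represents $\Hom(A,-)$ on $\bH$ and $k_n[-n]$ is compact. Every compact object is a finite sum of shifts of summands of $A$, so the conditions of Lemma \ref{fg} hold. However, $\bt$ does not restrict, because $k_\infty$ is not a finitely presented $A$-module.
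\end{example}

\section{Connections with cosilting theory and purity}\label{cosilting}

We recall some terminology from \cite{Kr2,Kr3,L}. A morphism $f$ in $D(A)$ is a {\bf pure monomorphism} if $\Hom(P,f)$ is injective for all compact $P$. An object is {\bf pure-injective} if all pure monomorphisms starting in it split. A subcategory is {\bf definable} if it consists of the objects $M$ with $\Hom(g,M)=0$ for all $g$ in some set of morphisms between compact objects. Such subcategories are closed under summands, products and directed homotopy colimits. The smallest one containing $C$ is denoted by $\Def(C)$. A pure-injective object $C$ is an {\bf elementary cogenerator} if every object of $\Def(C)$ admits a pure monomorphism into a product of copies of $C$. This property is invariant under shifts.

An object $C$ is {\bf cosilting} if $\bt_C=({}^{\perp_{\leq0}}C,{}^{\perp_{>0}}C)$ is a t-structure, and it is a {\bf cosilting complex} if it is moreover isomorphic to a bounded complex of injective modules. Two cosilting objects are {\bf equivalent} if they have the same t-structure, which happens exactly when their classes $\Prod(C)$ agree \cite[Lemma 4.5]{PV}. We need the following results.

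\begin{enumerate}
\item[(C1)] The t-structures of pure-injective cosilting objects are exactly the homotopically smashing t-structures with $\bigcap_n\bX[n]=0=\bigcap_n\bY[n]$ \cite[Theorem 4.6]{L}. Cosilting complexes are pure-injective, and they correspond to the intermediate t-structures among these \cite[Proposition 3.10, Theorem 3.14]{MV}.
\item[(C2)] A bounded complex $C$ of injective modules is cosilting if and only if $\Prod(C)\subseteq{}^{\perp_{>0}}C$ and every non-zero object of $D(A)$ has a non-zero morphism to a shift of $C$ \cite[Theorem 3.11]{BHM}.
\end{enumerate}

Let $C$ be cosilting and $\bt=\bt_C$. Then $C[1]$ lies in $\bY[1]\cap\bY^\perp$. Truncating, we see that $H^0_\bt$ induces a natural isomorphism
\begin{equation}\label{represent}
\Hom(Z,C[1])\cong\Hom_\bH(H^0_\bt(Z),E),\qquad\text{where }E=H^0_\bt(C[1]).
\end{equation}
It follows that $E$ is an injective cogenerator of $\bH$.

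\begin{lemma}\label{factor}
Let $G$ be a cohomological functor from $D(A)$ to a Grothendieck category $\mathcal{G}$. Assume that $G$ turns directed homotopy colimits into direct limits and takes compact objects to finitely generated objects.
\begin{enumerate}
\item Every $f\colon P\to M$ with $P$ compact and $G(f)=0$ factors through a morphism $g\colon P\to Q$ with $Q$ compact and $G(g)=0$.
\item If $C$ is pure-injective and $\Hom(-,C)\cong\Hom_\mathcal{G}(G(-),E)$ for an injective cogenerator $E$ of $\mathcal{G}$, then $C$ is an elementary cogenerator.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$: Write $M=\hoc_iQ_i$ with $Q_i$ compact. Then $f$ comes from compatible morphisms $g_i\colon P\to Q_i$, defined for all $i$ above some index. The finitely generated object $G(P)$ is the directed union of the kernels of the $G(g_i)$, so $G(g_i)=0$ for some $i$.

$(2)$: Let $M\in\Def(C)$ and let $f\colon P\to M$ be a morphism, with $P$ compact, that is annihilated by the evaluation map $M\to C^{\Hom(M,C)}$. Since $E$ is a cogenerator, $G(f)=0$. Choose $g$ as in (1). Then $\Hom(g,C)=0$, hence $\Hom(g,M)=0$, and so $f=0$. Thus the evaluation map is a pure monomorphism.
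\end{proof}

\begin{proposition}\label{prop elementary}
A pure-injective cosilting object $C$ is an elementary cogenerator if and only if $\bt_C$ satisfies the equivalent conditions of Lemma \ref{fg}.
\end{proposition}

\begin{proof}
Sufficiency follows from \eqref{represent} and Lemma \ref{factor}(2). For necessity, put $C'=C[1]$ and $H=H^0_{\bt_C}$. Suppose that, for some compact $P$, the object $H(P)$ is the union of a directed family $(U_j\mid j\in J)$ of proper subobjects. By \eqref{represent}, there are non-zero morphisms $f_j\colon P\to C'$ such that $H(f_j)$ vanishes on $U_j$.

The complexes $M_j=\prod_{l\geq j}C'$ form a directed diagram under the projections, and its homotopy colimit $M$ lies in $\Def(C')$. The morphisms $\tilde f_j=(f_l)_{l\geq j}\colon P\to M_j$ are compatible and non-zero. By (H2), they define a non-zero morphism $f\colon P\to M$. On $\bY[1]$, the functor $H$ is right adjoint to the inclusion of $\bH$, so it preserves products. Therefore $H(\tilde f_j)$ vanishes on $U_j$ for every $j$, and $H(f)=0$. By \eqref{represent}, every morphism $M\to C'$ annihilates $f$. So $M$ has no pure monomorphism into a product of copies of $C'$, and $C$ is not an elementary cogenerator.
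\end{proof}

\begin{theorem}\label{thm elementary}
The t-structure of a cosilting complex $C$ restricts to $D^b(A)$ if and only if $C$ is an elementary cogenerator. In this case, it is compactly generated. Restricting $\bt_C$ gives a bijection from the equivalence classes of such complexes to the intermediate t-structures in $D^b(A)$.
\end{theorem}

\begin{proof}
Combine (C1), Proposition \ref{prop elementary}, Theorem \ref{thm fg} and Corollary \ref{bijection}.
\end{proof}

By Example \ref{regular} and Proposition \ref{prop elementary}, the theorem fails for general pure-injective cosilting objects.

\smallskip

We now pass to indecomposable objects. The {\bf Ziegler spectrum} $\Zg$ of $D(A)$ is the set of isomorphism classes of indecomposable pure-injective objects. Its closed subsets are the sets $\Zg\cap\mathcal{D}$ with $\mathcal{D}$ definable. We call a subset $\cZ$ of $\Zg$
\begin{itemize}
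\item {\bf bounded}, if there are $a\leq b$ such that each of its members is isomorphic to a complex of injective modules concentrated in degrees $a,\dots,b$;
\item {\bf rigid}, if $\Hom(N,N'[i])=0$ for all $N,N'\in\cZ$ and $i>0$;
\item {\bf cogenerating}, if every non-zero object of $D(A)$ has a non-zero morphism to a shift of a member of $\cZ$.
\end{itemize}

To a definable subcategory $\mathcal{D}$ one attaches a locally coherent Grothendieck category $\mathcal{G}$ and a cohomological functor $G\colon D(A)\to\mathcal{G}$. Here $\mathcal{G}$ is a localisation of finite type of the category of modules over the compact objects, and $G$ is induced by the restricted Yoneda functor; see \cite[Section 1]{Kr2} and \cite{Kr3}, and \cite{He,Kr1} for the localisation theory. The functor $G$ satisfies the assumptions of Lemma \ref{factor}. Moreover, there is an equivalence $E\mapsto N_E$ from the injective objects of $\mathcal{G}$ to the pure-injective objects in $\mathcal{D}$, determined by
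$$\Hom(-,N_E)\cong\Hom_\mathcal{G}(G(-),E).$$
The next lemma shows that, for closed sets, rigidity extends from the points to their products. The use of a maximal subobject is modelled on Ziegler's construction of indecomposable pure-injective modules \cite{Z}.

\begin{lemma}\label{rigid}
Let $\mathcal{D}$ be definable, $\cZ=\Zg\cap\mathcal{D}$ and $C=\prod_{N\in\cZ}N$.
\begin{enumerate}
\item The object $C$ is an elementary cogenerator, and $\Prod(C)$ is the class of pure-injective objects in $\mathcal{D}$.
\item If $\cZ$ is rigid, then $\Prod(C)\subseteq{}^{\perp_{>0}}C$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$: This is standard. We have $C=N_E$, where $E$ is the product of all indecomposable injectives of $\mathcal{G}$. Every non-zero object of $\mathcal{G}$ has a simple subquotient, so $E$ is a cogenerator. Thus every injective is a summand of a power of $E$, and Lemma \ref{factor}(2) applies.

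$(2)$: Fix $i>0$. The hypothesis gives $G(N[-i])=0$ for $N\in\cZ$, and we must show that $G(M[-i])=0$ for $M\in\Prod(C)$. Let $P$ be compact, and let $\mathcal{K}$ be the set of subobjects
$$K_g=\ker G(g[i])\subseteq G(P[i]),$$
where $g\colon P\to Q$ runs through the morphisms with $Q$ compact and $G(g)=0$. Each $K_g$ is finitely generated, being a quotient of the value of $G$ on the cocone of $g[i]$. Taking $g=0$ shows that $G(P[i])\in\mathcal{K}$. Taking morphisms into direct sums shows that $\mathcal{K}$ is closed under finite intersections.

We claim that $0\in\mathcal{K}$. Suppose not. As the members of $\mathcal{K}$ are finitely generated, Zorn's lemma gives a subobject $U$ of $G(P[i])$ that is maximal among those containing no member of $\mathcal{K}$. It is a proper subobject, and it is not the intersection of two strictly larger ones. So the injective envelope $E'$ of $G(P[i])/U$ is indecomposable. The map $\varphi\colon G(P[i])\to E'$ with kernel $U$ corresponds to a morphism $h\colon P[i]\to N_{E'}$, and $N_{E'}\in\cZ$. Since $G(N_{E'}[-i])=0$, Lemma \ref{factor}(1) shows that $h[-i]$ factors through some $g\colon P\to Q$ with $Q$ compact and $G(g)=0$. Then $\varphi$ factors through $G(g[i])$, so $K_g\subseteq U$. This contradiction proves the claim.

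We have found $g\colon P\to Q$ such that $G(g)=0$ and $G(g[i])$ is a monomorphism. Let $M\in\Prod(C)$. Since $M$ corresponds to an injective object of $\mathcal{G}$, every morphism $P[i]\to M$ factors through $g[i]$. Hence $G(f)=0$ for all $f\colon P\to M[-i]$. As $P$ was arbitrary, (H1) gives $G(M[-i])=0$.
\end{proof}

\begin{theorem}\label{thm Ziegler}
The assignments $C\mapsto\Zg\cap\Prod(C)$ and $\cZ\mapsto\prod_{N\in\cZ}N$ induce mutually inverse bijections between
\begin{enumerate}
\item equivalence classes of cosilting complexes that are elementary cogenerators;
\item bounded, rigid and cogenerating closed subsets of $\Zg$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be as in (1). The pure-injective objects of $\Def(C)$ are exactly those in $\Prod(C)$. So $\cZ=\Zg\cap\Prod(C)=\Zg\cap\Def(C)$ is closed, and $\Prod(C)=\Prod(\prod_{N\in\cZ}N)$ by Lemma \ref{rigid}(1). It follows from (C2) that $\cZ$ is rigid and cogenerating. It is bounded, since the objects isomorphic to complexes of injectives in a fixed range of degrees are closed under products and summands.

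Conversely, let $\cZ=\Zg\cap\mathcal{D}$ be as in (2) and put $C=\prod_{N\in\cZ}N$. This is a bounded complex of injective modules. It is cosilting by Lemma \ref{rigid}(2) and (C2). By Lemma \ref{rigid}(1), it is an elementary cogenerator with $\Zg\cap\Prod(C)=\cZ$.
\end{proof}

This completes the proof of Theorem A, and we turn to the applications. An object is {\bf $\Sigma$-pure-injective} if all coproducts of its copies are pure-injective. Laking showed that such cosilting objects have locally noetherian hearts, while the converse fails in general \cite{L}. Restrictability is again the missing condition. The proof adapts the Bass--Papp argument.

\begin{corollary}\label{cor noetherian}
A cosilting complex $C$ is $\Sigma$-pure-injective if and only if $\bt_C$ restricts to a t-structure in $D^b(A)$ whose heart $\cH$ is a noetherian category.
\end{corollary}

\begin{proof}
Put $C'=C[1]$, $H=H^0_{\bt_C}$ and $E=H(C')$. Let $C$ be $\Sigma$-pure-injective, so that the pure monomorphism $\iota\colon C'^{(\mathbb{N})}\to C'^{\mathbb{N}}$ has a retraction $r$. Suppose that $U_1\subsetneq U_2\subsetneq\cdots$ are subobjects of $H(P)$ for a compact object $P$. By \eqref{represent}, we can choose $f_n\colon P\to C'$ such that $H(f_n)$ vanishes on $U_n$ but not on $U_{n+1}$. Let $f=(f_n)_n\colon P\to C'^{\mathbb{N}}$ and $f^{(n)}=(f_1,\dots,f_n,0,\dots)\colon P\to C'^{(\mathbb{N})}$. On $U_{n+1}$, the maps $H(f)$ and $H(\iota f^{(n)})$ agree, hence so do $H(rf)$ and $H(f^{(n)})$. Thus all components of $rf$ are non-zero, which contradicts the compactness of $P$. So each $H(P)$ is noetherian. By Theorem \ref{thm fg}, $\bt_C$ restricts. The objects of $\cH$ are finitely presented, hence summands of objects $H(P)$, and so they are noetherian.

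Conversely, assume that $\bt_C$ restricts and that $\cH$ is noetherian. By Corollary \ref{cor above}, $\bH$ is locally noetherian. For any set $I$, the object $E^{(I)}$ is then injective, and so it is a summand of $E^I$. By \eqref{represent}, it corresponds to a summand $N$ of $C'^I$. For compact $P$, we have
$$\Hom(P,N)\cong\Hom_\bH(H(P),E^{(I)})\cong\Hom(P,C')^{(I)}.$$
Hence the composite $C'^{(I)}\to C'^I\to N$ is invertible, and $C'^{(I)}$ is pure-injective.
\end{proof}

Finally, let $A$ be a finite dimensional algebra over a field $k$, and write $\mathfrak{D}=\Hom_k(-,k)$. A {\bf silting complex} is a bounded complex $T$ of projective modules for which $(T^{\perp_{>0}},T^{\perp_{\leq0}})$ is a t-structure in $D(A)$. By \cite[Theorem 6.2]{MZ}, every bounded t-structure $(\cX,\cY)$ in $D^b(A)$ yields a t-structure $({}^\perp\cY,({}^\perp\cY)^\perp)$ of this kind. We determine which ones occur, using the duality between silting and cosilting complexes (compare \cite{AH}).

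\begin{corollary}\label{cor silting}
For a silting complex $T$ over a finite dimensional algebra $A$, the following are equivalent.
\begin{enumerate}
\item $T^{\perp_{>0}}={}^\perp\cY$ for a bounded t-structure $(\cX,\cY)$ in $D^b(A)$;
\item the t-structure of $T$ restricts to $D^b(A)$;
\item $\mathfrak{D}T$ is an elementary cogenerator in $D(A^{\mathrm{op}})$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem 3.6]{MV}, the class $T^{\perp_{>0}}$ is the right orthogonal of a set of compact objects. For compact $P$, we have $\Hom(P,\mathfrak{D}^2W)\cong\mathfrak{D}^2\Hom(P,W)$. So $W$ lies in $T^{\perp_{>0}}$ if and only if $\mathfrak{D}^2W$ does. Moreover,
$$\Hom(Z,(\mathfrak{D}T)[i])\cong\Hom(T,(\mathfrak{D}Z)[i])\quad\text{for all }Z\in D(A^{\mathrm{op}}).$$
Together with $(\mathfrak{D}T)^I=\mathfrak{D}(T^{(I)})$ and (C2), these facts show that $\mathfrak{D}T$ is a cosilting complex. Let $(\bX',\bY')$ be its t-structure. Then $Z\in\bX'$ if and only if $\mathfrak{D}Z\in T^{\perp_{\leq0}}$, and $Z\in\bY'$ if and only if $\mathfrak{D}Z\in T^{\perp_{>0}}$. As $\mathfrak{D}$ is a duality between $D^b(A^{\mathrm{op}})$ and $D^b(A)$, one of the two t-structures restricts exactly when the other does. So $(2)\Leftrightarrow(3)$ follows from Theorem \ref{thm elementary}.

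The implication $(1)\Rightarrow(2)$ is clear. Assume (2), and let $(\cX,\cY)$ and $(\cX',\cY')$ be the two restrictions. They are bounded, and $\cY=\mathfrak{D}\cX'$. By Theorem \ref{thm lifting}(1), we have $\bY'=\cX'^\perp$. For $W\in D(A)$, it follows that
$$W\in{}^\perp\cY\iff\mathfrak{D}W\in\cX'^\perp\iff\mathfrak{D}^2W\in T^{\perp_{>0}}\iff W\in T^{\perp_{>0}},$$
which proves (1).
\end{proof}

\end{document}
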